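\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\kk}{\Bbbk}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Spec}{Spec}

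\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Continuity of restricted volumes]{Continuity of restricted
volumes along singular subvarieties via Pad\'e approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective variety over an algebraically closed field,
and let $V$ be an irreducible component of the augmented base locus of
a real divisor class~$D$.  We prove that the restricted volume
$\vol_{X|V}(\xi)$ tends to zero as $\xi \to D$, provided that the
local ring of $X$ at the generic point of $V$ has at worst an isolated
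singularity.  The type of that singularity and the characteristic are
arbitrary.  For smooth complex varieties this is the continuity
theorem of Ein, Lazarsfeld, Musta\c{t}\u{a}, Nakamaye, and Popa
\cite{ELMNP}.  Our proof is elementary: it counts jets along~$V$,
differentiates a Pad\'e approximant, and patches two sheaves on a
blowup.  As a consequence, moving Seshadri constants on a normal
variety are continuous at every smooth point, and at very general
points of every component of the singular locus.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a projective variety over an algebraically closed
field~$\kk$, and let $V \subseteq X$ be a subvariety of dimension
$d > 0$.  The \emph{restricted volume}
\[
  \vol_{X|V}(L) = \limsup_{m\to\infty}
  \frac{\dim \operatorname{im}\bigl(H^0(X,mL) \to H^0(V,mL)\bigr)}{m^d/d!}
\]
of a Cartier divisor~$L$ counts the sections on $V$ that extend
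to~$X$.  By homogeneity it is defined for $\QQ$-divisors, which in
this paper are always $\QQ$-Cartier.  One of its main uses is to
detect the \emph{augmented base locus}
\[
  \BB_+(D) = \bigcap_{D - \xi \text{ ample}} \BB(\xi)
\]
of a class $D \in N^1(X)_\RR$, where $\BB(\xi)$ is the stable base
locus of the $\QQ$-divisor~$\xi$.  For a nef divisor on a smooth
complex variety, Nakamaye \cite{Nak1} proved that
\[
  \BB_+(D) = \bigcup_{D^{\dim V}\cdot V = 0} V.
\]
Building on \cite{Nak2}, Ein, Lazarsfeld, Musta\c{t}\u{a}, Nakamaye,
and Popa \cite[Section~5]{ELMNP} removed the nef hypothesis.  Still
for smooth complex~$X$, they showed that
\begin{equation}\label{e:limit}
  \lim_{\xi \to D} \vol_{X|V}(\xi) = 0
  \quad\text{if $V$ is an irreducible component of $\BB_+(D)$,}
\end{equation}
the limit being over $\QQ$-divisors whose classes tend to~$D$.

Nakamaye's theorem is now known in positive characteristic \cite{CMM},
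and indeed on all projective schemes \cite{Bir}.  Less is known
about~\eqref{e:limit}, whose proof in \cite{ELMNP} depends on
multiplier ideals and on the smoothness of~$X$.  Boucksom, Cacciola,
and Lopez \cite{BCL} proved that the value $\vol_{X|V}(D)$ is zero
when $X$ is normal and $D$ is Cartier, and pointed out that the limit
statement is much stronger; see \cite{Lop} for real divisors.
Murayama \cite[Remark~3.2.9]{Mur2} records that the consequence
of~\eqref{e:limit} for moving Seshadri constants is open for singular
varieties, and even for smooth ones in positive characteristic.

Our aim is to prove~\eqref{e:limit} with no restriction on how
singular $X$ is along~$V$ itself.  Say that a local ring has
\emph{at worst an isolated singularity} if its localizations at all
nonmaximal primes are regular.

\begin{theorem}\label{t:main}
Let $X$ be a projective variety over an algebraically closed field,
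let $D \in N^1(X)_\RR$, and let $V$ be an irreducible component of
$\BB_+(D)$.  If the local ring $\OO_{X,V}$ has at worst an isolated
singularity, then
\[
  \lim_{\xi \to D} \vol_{X|V}(\xi) = 0.
\]
\end{theorem}

The hypothesis says that $V$ either meets the smooth locus of~$X$ or
is an irreducible component of the singular locus $\Sing X$.  In the
second case $V$ can have any dimension and codimension, and
$\OO_{X,V}$ need not be normal, unibranch, Cohen--Macaulay, log
canonical, or $F$-pure.  Nothing is assumed about the rest of~$X$.
One case of~\eqref{e:limit} is not settled here, namely that in which
$V$ is properly contained in a component of $\Sing X$; see
Remark~\ref{r:open}.

Let $\Null(D)$ be the union of the subvarieties $V$ of positive
dimension for which $\vol_{X|V}(\xi) \to 0$ as $\xi \to D$.
Theorem~\ref{t:main} has the following consequences, which are proved
in Section~\ref{s:apps}.

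\begin{corollary}\label{c:null}
For every projective variety $X$ and every $D \in N^1(X)_\RR$, we have
$\BB_+(D) = \Null(D) \cup Y$, where $Y$ is closed and nowhere dense in
$\Sing X$.  If $\dim \Sing X \leq 1$, then $\BB_+(D) = \Null(D)$.
\end{corollary}

\begin{corollary}\label{c:sesh}
Let $X$ be a normal projective variety.  There are countably many
subvarieties, each of positive dimension and properly contained in a
component of $\Sing X$, such that for every closed point $x$ outside
their union, the moving Seshadri constant $D \mapsto \eps(\|D\|;x)$ is
continuous on all of $N^1(X)_\RR$.
\end{corollary}

We prove Theorem~\ref{t:main} by contradiction, comparing two ample
perturbations of~$D$, one much smaller than the other.  If the
restricted volume does not tend to zero, then the larger perturbation
has sections whose ratios agree, to high order along~$V$, with large
powers of coordinate functions (Lemma~\ref{l:poly}).  Because $V$ is a
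component of $\BB_+(D)$, the two perturbations have almost the same
number of jets along~$V$ (Proposition~\ref{p:jets}).  This holds for
arbitrary singularities, and comes from an elementary inequality for
sets of monomials.  The smaller perturbation therefore has such
sections too, up to a common polynomial factor of low degree.  We
remove that factor by differentiating it (Proposition~\ref{p:pade}).
Counting jets along~$V$ is also the starting point of
\cite{Nak2,ELMNP}, and differentiating an auxiliary polynomial found
by a dimension count is a standard device from diophantine
approximation.

When $X$ is singular along~$V$, derivatives have poles, and clearing
them produces sections that still vanish on~$V$.  The order of
vanishing, however, is tiny compared with the order of approximation.
This lets us trade it for positivity along~$V$, by the following
general statement.  It is an algebraic form of the gluing of
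plurisubharmonic functions by taking maxima, as used for null loci by
Collins and Tosatti \cite{CT}, and it is close in spirit to the
Zariski--Fujita theorem \cite{Zar,Fuj}.

\begin{proposition}\label{p:patch}
Let $V \subseteq X$ be a subvariety with generic point~$\eta$, let $L$
be a Cartier divisor, and let $\FF \subseteq \OO_X(L)$ be a globally
generated subsheaf.  Let $\pi\colon X' \to X$ be the blowup of an
ideal that is trivial at~$\eta$, and regard $\eta$ as a point of~$X'$.
Suppose that $\eta \in Z \subseteq U \subseteq X'$, with $Z$ closed
and $U$ open in~$X'$, and that $\GG \subseteq \pi^*\OO_X(L)|_U$ is an
invertible subsheaf such that
\begin{enumerate}[\rm 1.]
\item $\GG = \pi^*\OO_X(L)$ at~$\eta$;
\item $\GG \subseteq \FF\cdot\OO_{X'}$ on $U \setminus Z$; and
\item $\GG$ has nonnegative degree on every curve in~$Z$.
\end{enumerate}
Then $V \not\subseteq \BB_+(D)$ for every real class $D$ such that
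$D - L$ is ample.
\end{proposition}

\section{Preliminaries on base loci and derivatives}\label{s:prelim}

This section proves Proposition~\ref{p:patch}, fixes notation, and
supplies two linear bounds, one for symbolic powers and one for the
poles of derivatives.  Varieties are integral.  For general
background, see \cite{Laz}.

Multiplication by a nonzero section on $V$ is injective.  Hence the
upper limit defining $\vol_{X|V}$ can be computed along the multiples
of any fixed positive integer, and
\begin{equation}\label{e:mono}
  \vol_{X|V}(\xi) \leq \vol_{X|V}(\xi')
  \quad\text{whenever } V \not\subseteq \BB(\xi'-\xi).
\end{equation}
In particular this holds when $\xi'-\xi$ is ample.  Therefore
\[
  \vol^+_{X|V}(D) := \inf\{\vol_{X|V}(\xi) \mid \xi - D \text{ is ample}\}
  = \limsup_{\xi\to D} \vol_{X|V}(\xi).
\]
The function $\vol^+_{X|V}$ is upper semicontinuous on $N^1(X)_\RR$,
and Theorem~\ref{t:main} asserts that it vanishes at~$D$.  By
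noetherianity, $\BB_+(D) = \BB(\xi)$ for every $\QQ$-divisor $\xi$
such that $D-\xi$ is ample and sufficiently small.

\begin{proof}[Proof of Proposition~\ref{p:patch}]
By condition~2, the sheaves $\FF\cdot\OO_{X'} + \GG$ on~$U$ and
$\FF\cdot\OO_{X'}$ on $X' \setminus Z$ glue to a coherent subsheaf
$\fc\cdot\pi^*\OO_X(L)$ of $\pi^*\OO_X(L)$.  The ideal $\fc$ is
trivial at~$\eta$, by condition~1.  On the blowup $X''$ of~$\fc$, the
glued sheaf generates an invertible sheaf~$\MM$.

We claim that $\MM$ is nef.  At the generic point of a curve in~$X''$,
the sheaf $\MM$ is generated either by a global section of~$\FF$, or
else the curve maps into~$Z$ and $\MM$ is generated there by~$\GG$.
In both cases the restriction of $\MM$ to the curve receives a nonzero
map from a line bundle of nonnegative degree, which proves the claim.

The composite $\varpi\colon X'' \to X$ is the blowup of an ideal $\fe$
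that is trivial at~$\eta$ \cite[Tag~080B]{Stacks}.  Write
$\fe\cdot\OO_{X''} = \OO_{X''}(-E)$.  Choose an ample
$\QQ$-divisor~$A$ with $D-L-A$ ample, and a rational $\delta > 0$ with
$\varpi^*A - \delta E$ ample.  Since $\MM$ is nef, the line bundle
$\MM^{\otimes q}(q\varpi^*A - q\delta E)$ has a section not vanishing
at~$\eta$ for all large and divisible~$q$.  Now
$\MM \subseteq \varpi^*\OO_X(L)$ with equality at~$\eta$, and
$\varpi_*\OO_{X''}(-q\delta E) = \fe^{q\delta}$ for large~$q$
\cite[Lemma~5.4.24]{Laz}.  We thus obtain a section of $q(L+A)$ on~$X$
that does not vanish on~$V$.  Finally,
$\BB_+(D) \subseteq \BB(L+A)$.
\end{proof}

A special case is the following known fact; compare
\cite[Proposition~1.1]{ELMNP}.  It shows that $V$ has positive
dimension in Theorem~\ref{t:main}.

\begin{cor}\label{c:points}
An augmented base locus has no isolated points.
\end{cor}
\begin{proof}
After scaling~$D$, we have $\BB_+(D) = \operatorname{Bs}|L|$ with $L$
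Cartier and $D-L$ ample.  If $x$ were an isolated point, we could
apply Proposition~\ref{p:patch} with $X' = X$ and $V = Z = \{x\}$,
taking $\FF$ to be generated by $H^0(X,L)$ and $\GG = \OO_X(L)$
near~$x$.  This gives $x \notin \BB_+(D)$.
\end{proof}

From here through Section~\ref{s:pade}, fix a subvariety
$V \subseteq X$ of dimension $d > 0$ and codimension~$c$, so that
$n = \dim X = c + d$.  Let $\II$ be its ideal sheaf, and let $(R,\fm)$
be the local ring $\OO_{X,V}$.  The symbolic power $\II^{(N)}$ is the
$\II$-primary ideal sheaf with stalk $\fm^N$ at the generic point
of~$V$.  The next lemma is standard.

\begin{lemma}\label{l:symb}
Let $\fc$ be an ideal sheaf such that $\fc R$ contains a power
of~$\fm$.  There are an invertible ideal sheaf $\fw \not\subseteq \II$
and an integer $C \geq 1$ such that $(\fw\II)^C \subseteq \fc$ and
$\fw^N\II^{(N)} \subseteq \II^N$ for all~$N$.
\end{lemma}
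\begin{proof}
The $\OO_V$-torsion in $\bigoplus_j \II^j/\II^{j+1}$ is an ideal in a
sheaf of noetherian rings.  It is thus killed by an ideal sheaf
$\fc' \not\subseteq \II$.  Choose $C$ with $\fm^C \subseteq \fc R$, so
that $(\fc : \II^C) \not\subseteq \II$.  Let
$\fw \not\subseteq \II$ be the ideal of a sufficiently ample divisor,
chosen inside $\fc' \cap (\fc : \II^C)$.  For $j < N$, the image of
$\II^{(N)} \cap \II^j$ in $\II^j/\II^{j+1}$ is torsion, so
$\fw(\II^{(N)} \cap \II^j) \subseteq \II^{(N)} \cap \II^{j+1}$.  Apply
this $N$ times.
\end{proof}

It is convenient to treat all sections as elements of~$R$.  Choose
finitely many effective very ample divisors $A_1, A_2, \dots$, none
containing~$V$, whose classes form a basis of $N^1(X)_\RR$.  Let
$\Lambda$ be the group that they generate, and set
\[
  A = A_1 \quad\text{and}\quad H = \textstyle\sum_i A_i.
\]
We identify $N^1(X)_\RR$ with $\Lambda_\RR$.  Inequalities and integer
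parts in $\Lambda_\RR$ are taken coefficientwise.  For $L \in \Lambda$
we view $\OO(L) = \OO_X(L)$ as a subsheaf of the function
field~$\kk(X)$.  Its stalk at the generic point of $V$ is~$R$, so
\[
  \Gamma(L) := H^0(X,\OO(L)) \subseteq R.
\]
Note that $\Gamma(L)\Gamma(L') \subseteq \Gamma(L+L')$, and that
$\OO(L) \subseteq \OO(L')$ if $L \leq L'$.

Put $z_0 = 1$, and fix general elements
$z_1,\dots,z_d \in \Gamma(A)$.  They have two properties.
\begin{itemize}
\item
The sections $z_0,\dots,z_d$ generate $\OO(A)$ at every point of~$V$.
They therefore define a finite map $V \to \mathbb{P}^d$, so every
nonzero polynomial in $z = (z_1,\dots,z_d)$ is a unit of~$R$.
\item
The smooth points of $X \setminus H$ at which $dz_1,\dots,dz_d$ are
linearly dependent form a set of dimension less than~$d$.  Indeed, the
differentials of elements of $\Gamma(A)$ span the cotangent space at
each such point, so dependence there is a condition of codimension
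$n-d+1$ on~$z$.
\end{itemize}

Suppose that $x = (x_1,\dots,x_c)$ completes $z$ to a separating
transcendence basis of~$\kk(X)$.  There is then a unique
$\kk(z)$-algebra homomorphism
\[
  T\colon \kk(X) \to \kk(X)[[u_1,\dots,u_c]], \qquad
  T(f) = \sum_\beta \partial^\beta(f)\, u^\beta,
\]
with $\partial^0 = \mathrm{id}$ and $T(x_i) = x_i + u_i$.  The
\emph{Hasse derivatives} $\partial^\beta$ are $\kk(z)$-linear and
satisfy $\partial^\alpha(ff') =
\sum_{\beta+\gamma=\alpha}\partial^\beta(f)\partial^\gamma(f')$.

\begin{defn}
A \emph{chart} of degree $C_1 \geq 1$ consists of such a tuple~$x$,
with entries in $\Gamma(A)$, and a nonzero \emph{denominator}
$g \in \Gamma(C_1H)$, such that
\begin{equation}\label{e:chart}
  g^{|\beta|}\partial^\beta\bigl(\OO(L)\bigr) \subseteq
  \OO(L + |\beta|C_1H)
  \quad\text{for all $L \in \Lambda$ and all $\beta$.}
\end{equation}
\end{defn}

For a chart, $f \mapsto \sum_\beta g^{|\beta|}\partial^\beta(f)u^\beta$
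is a ring homomorphism $R \to R[[u]]$ that takes $\fm$ into the ideal
$(\fm,u)$.  Consequently
\begin{equation}\label{e:order}
  g^{|\beta|}\partial^\beta(\fm^N) \subseteq \fm^{N-|\beta|}
  \quad\text{for } N \geq |\beta|.
\end{equation}

\begin{lemma}\label{l:charts}
If $c \geq 1$ and $R$ has at worst an isolated singularity, then there
are finitely many charts, of a common degree~$C_1$, whose denominators
$g_1,\dots,g_q$ generate an ideal of~$R$ containing a power of~$\fm$.
\end{lemma}
\begin{proof}
The degree of a chart can always be increased, and
$\Spec R \setminus \{\fm\}$ is quasi-compact.  It is therefore enough
to find, for each nonmaximal prime~$P$, a chart with $g \notin P$.

As a point of~$X$, the prime $P$ is smooth, lies outside~$H$, and has
closure of dimension greater than~$d$.  Thus $dz_1,\dots,dz_d$ are
independent at~$P$, and we can choose $x_1,\dots,x_c \in \Gamma(A)$ so
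that $(x,z)\colon X \setminus H \to \mathbb{A}^n$ is \'etale at~$P$.
Choose a section $g_0$ of a positive multiple $e_0H$ that does not
vanish at~$P$, but vanishes on $H$ and wherever this map is not
\'etale.  We show that a power of $g_0$ is a denominator, following
the usual proof of Eisenstein's theorem on algebraic power series.

Let $\Spec S$ be an affine open set on which each $A_i$ has an
equation~$a_i$, and let $h = g_0\prod_i a_i^{e_0} \in S$ be the local
equation of the section~$g_0$.  The ring $S' = S[1/h]$ contains every
$a_i^{-1}$ and is \'etale over $\kk[x,z]$.  Choose algebra generators
$w_1,\dots,w_s$ of $S'$ that include generators of $S$ and all of
the~$a_i$, and put $\Delta_j = T(w_j) - w_j$.  The ideal of the
diagonal in $S' \otimes_\kk S'$ is generated modulo its square by the
classes of $dx$ and~$dz$.  Applying $\mathrm{id} \otimes T$, we find
relations
\[
  \Delta_j = \ell_j(u) + Q_j(\Delta_1,\dots,\Delta_s),
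\]
where $\ell_j$ is a linear form over~$S'$, and $Q_j$ is a polynomial
over~$S'$ with no terms of degree less than~$2$.  Choose $e$ so large
that $h^e$ multiplies all of their coefficients, and all of
the~$a_i^{-1}$, into~$S$.  After the substitutions $u = h^{2e}u'$ and
$\Delta = h^e\Delta'$, the relations read
\[
  \Delta'_j = h^e\ell_j(u') + h^{-e}Q_j(h^e\Delta'),
\]
and now all coefficients lie in~$S$.  Solving degree by degree gives
$\Delta'_j \in (u')S[[u']]$.  Hence $T(S) \subseteq S[[u']]$, and each
$T(a_i)/a_i$ is a unit of $S[[u']]$.  It follows that
$T(aS) \subseteq aS[[u']]$ for every Laurent monomial $a$ in
the~$a_i$.  In other words, $h^{2e|\beta|}\partial^\beta$ preserves
$\OO(L)$ on $\Spec S$ for every $L \in \Lambda$.  A single $e$ works
for all members of a finite affine cover, and then~\eqref{e:chart}
holds with $g = g_0^{2e}$ and $C_1 = 2ee_0$.
\end{proof}

\section{A count of jets}\label{s:jets}

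In this section $V$ is an irreducible component of $\BB_+(D)$, with
$c \geq 1$.  The singularities of $X$ are arbitrary.

We have $\BB_+(D) = \BB(\xi)$ for some $\xi \in \Lambda_\QQ$ whose
coefficients are all smaller than those of~$D$.  Taking a large and
divisible multiple $B = p\xi$, we obtain
\begin{equation}\label{e:B}
  B \in \Lambda \quad\text{with}\quad B \leq pD - H
\end{equation}
such that the base ideal $\fb$ of $|B|$ generates an $\fm$-primary
ideal of~$R$.  General elements $y_1,\dots,y_c \in \Gamma(B)$ then
form a system of parameters for~$R$.

We measure jets by a filtration on which the $y_i$ act without
torsion.  The ring $R$ contains the field $K = \kk(z)$, over which
$R/\fm$ is finite, so the completion $\hat R$ is a finite module over
$K[[y]]$.  This module is torsion-free, because the completion of an
excellent local domain is reduced and equidimensional.  Fix a
$K[[y]]$-linear embedding $\hat R \hookrightarrow K[[y]]^{\oplus s}$,
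and let $R_N$ be the space of elements of $R$ whose images have order
at least~$N$ in~$y$.  By the Artin--Rees lemma, there are integers
$C_2 \geq 1$ and $N_0 \geq 0$ such that
\begin{equation}\label{e:AR}
  \fm^{C_2N} \subseteq R_N \subseteq \fm^{N-N_0}
  \quad\text{for all } N \geq N_0.
\end{equation}
Leading forms embed $R_i/R_{i+1}$ in $K^{\oplus s} \otimes_\kk
\kk[y]_i$, compatibly with multiplication by $y_1,\dots,y_c$.  Write
$\sigma_i = \dim \kk[y]_i = \binom{i+c-1}{c-1}$.  The following is a
well-known weak form of Macaulay's bound on the growth of Hilbert
functions.

\begin{lemma}\label{l:shadow}
Let $E$ be a vector space over~$\kk$.  If
$P \subseteq E \otimes \kk[y]_i$ is a subspace of finite dimension,
then
\[
  \frac{\dim(y_1P + \cdots + y_cP)}{\sigma_{i+1}}
  \geq \frac{\dim P}{\sigma_i}.
\]
\end{lemma}
\begin{proof}
We may assume that $E$ has finite dimension.  By passing to initial
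terms, we may also assume that $P$ is spanned by monomials
$v \otimes y^\alpha$, with $v$ in a fixed basis of~$E$.  Let each of
these give weight $\alpha_j+1$ to $v \otimes y_jy^\alpha$, for
$j = 1,\dots,c$.  Each monomial of $P$ gives total weight $i+c$, while
each monomial of degree $i+1$ receives at most $i+1$.  The lemma
follows because $\sigma_{i+1}/\sigma_i = (i+c)/(i+1)$.
\end{proof}

For $\eps > 0$ and positive integers $m$ and~$N$, set
\[
  L_m(\eps) = \floor{m(D+\eps H)}
  \quad\text{and}\quad
  J_m(\eps,N) = \dim_\kk \bigl(\Gamma(L_m(\eps)) + R_N\bigr)/R_N.
\]
The point of the next result is that $\eps$ is chosen last, so it can
be much smaller than~$\tau$.

\begin{prop}\label{p:jets}
Fix $\ell > 0$.  For every sufficiently small $\eps_0 > 0$ there is
$\tau_0 > 0$ with the following property.  If $0 < \tau < \tau_0$ and
$0 < \eps \leq \eps_0$, then
\[
  J_m(\eps_0,\floor{\tau m}) - J_m(\eps,\floor{\tau m})
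  \leq \ell\,\tau^c m^n
\]
for infinitely many~$m$.
\end{prop}
\begin{proof}
Consider the function
\[
  \varphi(\eps,\tau) = \liminf_{m\to\infty}
  \frac{J_m(\eps,\floor{\tau m})}{\tau^c m^n},
\]
which is finite and nondecreasing in~$\eps$.  We claim that
\begin{equation}\label{e:phi}
  \varphi(\eps,\tau) \geq
  (1-\tau'/\tau)^c\,(1-p\tau)^n\,\varphi(\eps,\tau')
  \quad\text{for } 0 < \tau' < \tau < 1/p.
\end{equation}

Fix~$\eps$, and write the dimension of the image of
$\Gamma(L_m(\eps)) \cap R_i$ in $R_i/R_{i+1}$ as $\sigma_i\delta_m(i)$.
Thus $J_m(\eps,N) = \sum_{i<N}\sigma_i\delta_m(i)$.  By~\eqref{e:B} we
have $L_m(\eps) + B \leq L_{m+p}(\eps)$, so each $y_j$ multiplies
$\Gamma(L_m(\eps))$ into $\Gamma(L_{m+p}(\eps))$.
Lemma~\ref{l:shadow} therefore gives
\[
  \delta_m(i) \leq \delta_{m+p}(i+1).
\]
Let $N = \floor{\tau m}$ and $N' = \floor{\tau' m}$.  Using this
inequality and $\sigma_j \leq \sigma_{i+j}$, we get
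\[
  \sum_{j=0}^{N-N'} \sigma_j\, J_{m-pj}(\eps,N')
  \leq \sum_{i<N'} \sigma_i \sum_{j=0}^{N-N'} \sigma_{i+j}\,\delta_m(i+j)
  \leq J_m(\eps,N)\sum_{i<N'}\sigma_i.
\]
On the left we have $(1-p\tau)m \leq m-pj \leq m$, whence
\[
  J_{m-pj}(\eps,N') \geq
  \varphi(\eps,\tau')(\tau')^c(1-p\tau)^n m^n - o(m^n)
\]
uniformly in~$j$.  Since $\sum_{i<N}\sigma_i \sim N^c/c!$, letting
$m \to \infty$ proves~\eqref{e:phi}.

Now put $\varphi(\eps) = \limsup_{\tau'\to0}\varphi(\eps,\tau')$ and
$\varphi_0 = \inf_{\eps>0}\varphi(\eps)$.  By~\eqref{e:phi}, these are
finite, and
\[
  \varphi(\eps,\tau) \geq (1-p\tau)^n\varphi_0
  \quad\text{for all $\eps > 0$ and $0 < \tau < 1/p$.}
\]
If $\eps_0$ is small, then $\varphi(\eps_0) < \varphi_0 + \ell/3$.  For
all small~$\tau$ we then have both
$\varphi(\eps_0,\tau) < \varphi_0 + \ell/3$ and
$(1-p\tau)^n\varphi_0 > \varphi_0 - \ell/3$.  Thus
$\varphi(\eps_0,\tau) - \varphi(\eps,\tau) < 2\ell/3$ for
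every~$\eps$.  The desired inequality holds for all large $m$ in a
sequence that computes $\varphi(\eps_0,\tau)$.
\end{proof}

\section{Pad\'e approximants to global sections}\label{s:pade}

Throughout this section, assume that $\vol^+_{X|V}(D) > 0$.  Our first
task is to turn this assumption into explicit sections.  What matters
is that the constant $\kappa$ below does not depend on~$\xi$.

\begin{lemma}\label{l:t}
There is a rational number $0 < \kappa < 1$ with the following
property.  If $\xi \in \Lambda_\QQ$ is sufficiently close to~$D$ and
$\xi - D$ is ample, then there is a positive integer~$m_0$, with
$M = m_0\xi \in \Lambda$ and $a = \kappa m_0 \in \mathbb{Z}$, and
there are $t_0,\dots,t_d \in \Gamma(M)$ such that $t_0$ is a unit
of~$R$ and
\[
  t_j \equiv t_0z_j^a \pmod{\fm} \quad\text{for } j = 1,\dots,d.
\]
\end{lemma}
\begin{proof}
Choose a $\QQ$-divisor $\xi_1$ with $\xi_1 - D$ ample and
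$\vol_{X|V}(\xi_1) < (1+\frac1d)\vol^+_{X|V}(D)$.  Choose $\kappa$ so
that $\xi_1 - D - \kappa A$ is ample.  For $\xi$ as in the statement,
$\xi_1 - \xi - \kappa A$ is ample, so
\[
  \vol_{X|V}(\xi+\kappa A) < (1+\tfrac1d)\vol_{X|V}(\xi)
\]
by~\eqref{e:mono}.  For a suitable~$m_0$, the images $W \subseteq W'$
of $\Gamma(M) \subseteq \Gamma(M+aA)$ in $R/\fm$ therefore satisfy
$d\cdot\dim(W'/W) < \dim W$.  Hence the map $W \to (W'/W)^{\oplus d}$
given by multiplication by $z_1^a,\dots,z_d^a$ has a nonzero kernel.
Let $t_0$ lift a nonzero element of it.
\end{proof}

\begin{lemma}\label{l:poly}
In the situation of Lemma~\ref{l:t}, let $r$ and $N$ be positive
integers.  Every polynomial $f \in \kk[z]$ of degree at most $ar$
satisfies
\[
  t_0^r f \in \Gamma\bigl(rM + a(N+d)A\bigr) + \fm^N.
\]
\end{lemma}
\begin{proof}
We may assume that $f = z^{a\gamma+\beta}$, where $|\gamma| \leq r$
and $0 \leq \beta_j < a$.  The elements $v_j = t_0z_j^a - t_j$ lie in
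$\fm \cap \Gamma(M+aA)$, and
\[
  t_0^r f = z^\beta\, t_0^{r-|\gamma|}\prod_{j=1}^d (t_j+v_j)^{\gamma_j}.
\]
Expand the product.  The terms of degree at least $N$ in the $v_j$ lie
in~$\fm^N$, and the others lie in $\Gamma(rM + aNA + adA)$.
\end{proof}

The sections in Lemma~\ref{l:poly} belong to a fixed ample
perturbation of~$D$, and their order of approximation is small
compared with that perturbation.  The next result reverses the
comparison.  Its divisor $L$ exceeds $mD$ only by a bounded multiple
of~$kH$, while the order of approximation is $\rho k$, with $\rho$ as
large as we please.

\begin{prop}\label{p:pade}
Assume that $V$ is a component of $\BB_+(D)$ with $c \geq 1$.  Fix
charts of degree~$C_1$ with denominators $g_1,\dots,g_q$, and set
$C = C_1+1$.  Given an integer $\rho \geq 1$ and a real number
$0 < \mu < 1$, there are positive integers $m$, $k$, $b$ with
\[
  \rho k \leq \mu m \quad\text{and}\quad \kappa m/3 \leq b \leq m
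\]
for which the following holds.  Let
\[
  L = \floor{mD} + CkH \quad\text{and}\quad L^+ = L + \floor{\mu m}H,
\]
and let $\fa$ be the base ideal of~$|L|$.  Then there is
$\theta \in \Gamma(L^+)$, a unit of~$R$, such that
\begin{align}
  \theta z_j^b &\in \Gamma(L^+) + \fm^{\rho k}
  \quad\text{and}\label{e:pade1}\\
  \theta g_i^{2k} z_j^b &\in H^0\bigl(X,\fa\cdot\OO(L^+)\bigr)
  + \fm^{\rho k}\label{e:pade2}
\end{align}
for all $1 \leq i \leq q$ and $0 \leq j \leq d$.
\end{prop}
\begin{proof}
The parameters are chosen in the following order.  Let
$\lambda = \min\{\kappa/3,\mu/(4q)\}$, and choose $\ell > 0$ with
\begin{equation}\label{e:ell}
  (d+1)\ell < \frac{\lambda^d}{c!\,d!\,(\rho+2)^c}.
\end{equation}
Choose $\eps_0 < \mu/4$ and $\tau_0$ as in Proposition~\ref{p:jets}.
Apply Lemma~\ref{l:t} to some $\xi \leq D + \frac12\eps_0H$, obtaining
$m_0$, $M$, $a$, and~$t_0$.  Choose $0 < \tau < \tau_0$ so small that
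\begin{equation}\label{e:tau}
  (aC_2+1)\tau < \eps_0/4
  \quad\text{and}\quad
  \tau(M+C_1H) \leq \tfrac14\mu H.
\end{equation}
Put $\eps = \tau/(2\rho+4)$.  Finally, let $m$ be a sufficiently large
integer satisfying the inequality of Proposition~\ref{p:jets}, and set
\[
  N = \floor{\tau m},\quad
  k = \floor{N/(\rho+2)},\quad
  r = \floor{m/m_0},\quad
  b = \lceil \kappa m/3 \rceil.
\]
Then $\rho k \leq \mu m$ and $b + \lambda m \leq ar \leq m$.

Fix one of the charts, with coordinates $x$ and denominator~$g$.  Let
$\PP \subseteq \kk[x,z]$ be the space of polynomials of degree less
than $k$ in~$x$ and at most $\lambda m$ in~$z$.  For $f \in \PP$ and
$0 \leq j \leq d$, Lemma~\ref{l:poly} gives
\begin{equation}\label{e:hull}
\begin{split}
  t_0^r z_j^b f
  &\in \Gamma\bigl(rM + a(C_2N+d)A + kA\bigr) + \fm^{C_2N}\\
  &\subseteq \Gamma(L_m(\eps_0)) + \fm^{C_2N},
\end{split}
\end{equation}
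where the inclusion uses~\eqref{e:tau} and the boundedness of
$rM - m\xi$.  In view of~\eqref{e:AR}, the assignment
$f \mapsto (t_0^rz_j^bf)_j$ defines a linear map
\[
  \PP \longrightarrow
  \left(\frac{\Gamma(L_m(\eps_0)) + R_N}
             {\Gamma(L_m(\eps)) + R_N}\right)^{\oplus(d+1)}.
\]
The target has dimension at most $(d+1)\ell\tau^cm^n$, whereas
\[
  \dim\PP = \binom{k+c-1}{c}\binom{\floor{\lambda m}+d}{d}
  \sim \frac{\lambda^d\,\tau^c m^n}{c!\,d!\,(\rho+2)^c}.
\]
By~\eqref{e:ell}, the kernel contains a nonzero polynomial~$f$.  Thus
there are $s_0,\dots,s_d \in \Gamma(L_m(\eps))$ with
\begin{equation}\label{e:s}
  t_0^{-r}s_j \equiv z_j^b f \pmod{\fm^{N-N_0}}.
\end{equation}

View $f$ as a polynomial in~$x$.  Let $x^\alpha$ be a monomial of
largest degree occurring in it, and let $h \in \kk[z]$ be its
coefficient.  Then $|\alpha| < k$ and
$\partial^\alpha(z_j^bf) = z_j^bh$.  Define
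\[
  s'_j = g^{2k}\,t_0^{r+k}\,\partial^\alpha(t_0^{-r}s_j).
\]
Since $N - N_0 - k \geq \rho k$, it follows from~\eqref{e:order}
and~\eqref{e:s} that
\begin{equation}\label{e:s'}
  s'_j \equiv g^{2k}\,t_0^{r+k}\,h\,z_j^b \pmod{\fm^{\rho k}}.
\end{equation}

We now locate $s'_j$ globally.  The Leibniz rule gives
\[
  s'_j = \sum_{\beta+\gamma=\alpha}
  \bigl(g^k\partial^\beta(s_j)\bigr)
  \bigl(g^k t_0^{r+k}\partial^\gamma(t_0^{-r})\bigr).
\]
Our choice of $\eps$ makes $L_m(\eps) \leq \floor{mD} + kH$, so the
first factor lies in $\Gamma(L)$ by~\eqref{e:chart}.  For the second,
expand $T(t_0)^{-r}$ in powers of $T(t_0) - t_0$.  This expresses
$t_0^{r+k}\partial^\gamma(t_0^{-r})$ as an integer combination of
products
\[
  t_0^{k-i}\,\partial^{\gamma_1}(t_0)\cdots\partial^{\gamma_i}(t_0),
  \quad\text{where } i \leq k \text{ and }
  \gamma_1+\cdots+\gamma_i = \gamma.
\]
By~\eqref{e:chart} again, the second factor lies in
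$\Gamma(kM+kC_1H)$.  Therefore
\[
  s'_j \in H^0\bigl(X,\fa\cdot\OO(L+kM+kC_1H)\bigr).
\]

Carry out this construction in each chart, with the same~$m$.  It
yields nonzero polynomials $h_1,\dots,h_q \in \kk[z]$, which lie in
$\Gamma(\floor{\lambda m}A)$ and are units of~$R$.  Set
\[
  \theta = t_0^{r+k}h_1\cdots h_q.
\]
Each of $k(M+C_1H)$ and $q\floor{\lambda m}A$ is at most
$\frac14\mu mH$.  Multiplying~\eqref{e:s'} for the $i$th chart by
$\prod_{i' \neq i}h_{i'}$ thus proves~\eqref{e:pade2}.  Since
$\eps_0 < \mu/4$, we also have
\[
  L_m(\eps_0) + kM + q\floor{\lambda m}A \leq L^+.
\]
As $t_0^r \in \Gamma(L_m(\eps_0))$, this shows that
$\theta \in \Gamma(L^+)$.  It also shows that~\eqref{e:pade1} follows
from the case $f = 1$ of~\eqref{e:hull}.
\end{proof}

It remains to patch.  We blow up so as to isolate a closed set $Z$
along which the errors in Proposition~\ref{p:pade} are negligible.

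\begin{proof}[Proof of Theorem~\ref{t:main}]
Continue to assume that $\vol^+_{X|V}(D) > 0$.  We shall reach the
contradiction $V \not\subseteq \BB_+(D)$.

If $V = X$, then Lemma~\ref{l:t} says that
$t_0\cdot\OO(aA) \subseteq \OO(M)$, so $t_0$ is a nonzero section of
$m_0(\xi - \kappa A)$.  When $\xi$ is close to~$D$, the class
$D - (\xi-\kappa A)$ is ample, so $\BB_+(D) \neq X$.  Hence we may
assume that $c \geq 1$.

\smallskip
\emph{The constants.}
Fix charts as in Lemma~\ref{l:charts}, and put $C = C_1+1$.  Define an
ideal sheaf $\fg$ by $\sum_i g_i\OO_X = \fg\cdot\OO(C_1H)$.  Let $B$
and $\fb$ be as in~\eqref{e:B}.  Both $\fg R$ and $\fb R$ contain
powers of~$\fm$.  Lemma~\ref{l:symb} therefore provides an invertible
ideal $\fw = \OO_X(-G) \not\subseteq \II$ and an integer $C_3$ such
that, with $\fp = \fw\II$,
\[
  \fp^{C_3} \subseteq \fg \cap \fb
  \quad\text{and}\quad
  \fw^N\II^{(N)} \subseteq \II^N \text{ for all } N.
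\]
Let $C_4 = C_3(2q+C+1)$.  Choose a positive integer $C_5$ with
$D + (C+2C_1+2)H \leq C_5H$, and then a positive integer $\nu$ such
that
\begin{equation}\label{e:nu}
  \tfrac13\nu\kappa A - C_5H \quad\text{is ample.}
\end{equation}
Apply Proposition~\ref{p:pade} with $\rho = 2\nu C_4$ and with $\mu$
sufficiently small; how small is specified at the end of the proof.
Put $e = \nu C_4k$, so that $2e = \rho k \leq \mu m$.

Let $\fg_k \subseteq \kk(X)$ be the sheaf generated by the functions
$g_1^{2k},\dots,g_q^{2k}$.  It contains $\fg^{2qk}$, and therefore
\begin{equation}\label{e:p}
  \fp^e \subseteq \fp^{C_4k} \subseteq \fg_k\,\fb^{(C+1)k}
  \subseteq \fg_k.
\end{equation}

\smallskip
\emph{The blowup.}
By the choice of~$C_5$, we have $L^+ + 2kC_1H + bA \leq C_5mH$.  The
error terms in~\eqref{e:pade1} and~\eqref{e:pade2} thus lie in
$\Gamma(C_5mH) \cap \fm^{2e}$.  Hence they are sections of
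\[
  \II^{(2e)}\cdot\OO(C_5mH) \subseteq \fw^{-2e}\,\II^{2e}\cdot\OO(C_5mH).
\]
The invertible sheaf $\GG_0 = \theta\cdot\OO(bA)$ is contained in
$\OO(C_5mH)$, so it equals $\ft\cdot\OO(C_5mH)$ for an invertible
ideal~$\ft$.  Because $\theta$ is a unit of~$R$, we have
$\ft \not\subseteq \II$.  Set
\[
  \fd = \ft\,\fw^{3e},
\]
and let $\pi\colon X' \to X$ be the blowup of $\fd + \II^e$.  This
ideal is trivial at the generic point $\eta$ of~$V$.  From now on we
use the same symbol for a subsheaf of $\kk(X)$ on~$X$ and for the
$\OO_{X'}$-module that it generates.

On $X'$ we can write $\II^e = \fz\,(\fd+\II^e)$ for an ideal~$\fz$.
Let $Z$ be its zero set.  Then $\eta \in Z \subseteq \pi^{-1}(V)$.  By
Nakayama's lemma, $\fd + \II^e = \fd$ at the points of~$Z$.  So on an
open neighborhood $U$ of~$Z$,
\begin{equation}\label{e:tube}
  \II^e = \fz\,\fd.
\end{equation}
On~$U$, the error terms are consequently sections of
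\[
  \fw^{-2e}\,\II^e\,\fz\,\fd\cdot\OO(C_5mH) = \fz\,\fp^e\,\GG_0,
\]
which lies in $\fz\,\GG_0$, and by~\eqref{e:p} also in
$\fz\,\fg_k\,\GG_0$.  At points over~$V$, the functions $\theta z_j^b$
generate~$\GG_0$, and the functions $\theta g_i^{2k}z_j^b$ generate
$\fg_k\,\GG_0$.  Thus~\eqref{e:pade1} and~\eqref{e:pade2} show that
\[
  \GG_0 \subseteq \OO(L^+) + \fz\,\GG_0
  \quad\text{and}\quad
  \fg_k\,\GG_0 \subseteq \fa\cdot\OO(L^+) + \fz\,\fg_k\,\GG_0
\]
at every point of~$Z$.  Applying Nakayama's lemma once more and
shrinking~$U$, we conclude that
\begin{equation}\label{e:incl}
  \GG_0 \subseteq \OO(L^+)
  \quad\text{and}\quad
  \fg_k\,\GG_0 \subseteq \fa\cdot\OO(L^+)
  \quad\text{on } U.
\end{equation}

\smallskip
\emph{The two sheaves.}
Let $L' = L + (C+1)kB$ and $m' = m + (C+1)kp$.  By~\eqref{e:B},
\[
  L' \leq m'D - kH,
\]
so $m'D - L'$ is ample.  Define
\[
  \FF = \bigl(\fa\,\fb^{(C+1)k}\bigr)^\nu\cdot\OO(\nu L')
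  \quad\text{and}\quad
  \GG = \fw^e\,\fd\cdot\bigl(\GG_0\cdot\OO(L'-L^+)\bigr)^\nu.
\]
The sheaf $\FF$ is globally generated on~$X$, since $\fa$ and $\fb$
are the base ideals of $|L|$ and~$|B|$.  The sheaf $\GG$ is
invertible, its stalk at $\eta$ is~$R$, and
$\GG \subseteq \OO(\nu L')$ on~$U$ by~\eqref{e:incl}.
Using~\eqref{e:tube}, \eqref{e:p}, and~\eqref{e:incl} in turn, we find
that on~$U$,
\begin{align*}
  \fz\,\GG
  &= \bigl(\fp^{C_4k}\,\GG_0\cdot\OO(L'-L^+)\bigr)^\nu\\
  &\subseteq \bigl(\fb^{(C+1)k}\,\fg_k\,\GG_0\cdot\OO(L'-L^+)\bigr)^\nu
  \subseteq \FF.
\end{align*}
In particular, $\GG \subseteq \FF$ on $U \setminus Z$.

Finally, $\GG$ is the pullback of a line bundle on $X$ whose class is
\[
  \bigl((\nu+1)bA - C_5mH\bigr)
  + \bigl(\nu(C+1)kB - \nu\floor{\mu m}H - 4eG\bigr).
\]
Divide by~$m$.  The first summand becomes the fixed ample
class~\eqref{e:nu} plus a positive multiple of~$A$.  Since
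$k \leq e \leq \mu m$, the norm of the second becomes at most $\mu$
times a constant that was determined before $\mu$ was chosen.  So the
line bundle is ample if $\mu$ is small enough, and then $\GG$ has
nonnegative degree on every curve.

Proposition~\ref{p:patch}, applied to the divisor $\nu L'$, now shows
that $V$ is not contained in $\BB_+(\nu m'D) = \BB_+(D)$.
\end{proof}

\begin{remark}\label{r:open}
The hypothesis on $\OO_{X,V}$ was used only in Lemma~\ref{l:charts}.
If $V$ is properly contained in a component of $\Sing X$, then
Propositions~\ref{p:jets} and~\ref{p:pade} still hold.  However, the
denominators constructed in Lemma~\ref{l:charts} all vanish on that
component, so~\eqref{e:p} fails.  We do not know
whether~\eqref{e:limit} always holds in that case.
\end{remark}

\section{Applications}\label{s:apps}

We now deduce the two corollaries from the Introduction, together with
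the continuity of the restricted volume function.  The deductions
follow those for smooth complex varieties in \cite{ELMNP}.

\begin{proof}[Proof of Corollary~\ref{c:null}]
Suppose that $V \not\subseteq \BB_+(D)$, where $d = \dim V > 0$.  There
are $\QQ$-divisors $\xi$ and~$A'$ such that $V \not\subseteq \BB(\xi)$
and both $A'$ and $D-\xi-A'$ are ample.  By~\eqref{e:mono} and Serre
vanishing,
\[
  \vol^+_{X|V}(D) \geq \vol_{X|V}(A') = (A')^d\cdot V > 0.
\]
Hence $\Null(D) \subseteq \BB_+(D)$.  Let $Y$ be the union of those
components of $\BB_+(D)$ that are properly contained in components of
$\Sing X$.  All other components lie in $\Null(D)$, by
Corollary~\ref{c:points} and Theorem~\ref{t:main}.  If
$\dim\Sing X \leq 1$, then $Y$ is empty by Corollary~\ref{c:points}.
\end{proof}

\begin{cor}\label{c:cont}
Let $V \subseteq X$ be a subvariety of dimension $d > 0$ such that
$\OO_{X,V}$ has at worst an isolated singularity.  Then $\vol_{X|V}$
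extends continuously to the set of real classes $D$ such that $V$ is
not properly contained in a component of $\BB_+(D)$.  The extension
vanishes exactly when $V$ is a component of $\BB_+(D)$.
\end{cor}
\begin{proof}
It suffices to show that $\vol_{X|V}(\xi)$ has a limit as $\xi \to D$,
and to decide when the limit is zero.  If $V$ is a component of
$\BB_+(D)$, this is Theorem~\ref{t:main}.  Otherwise
$V \not\subseteq \BB_+(D)$.  Fix $t > 0$.  For all $\QQ$-divisors
$\xi$ and $\xi'$ close enough to~$D$, the divisor $(1+t)\xi - \xi'$ is
close to~$tD$.  If $t$ is rational, its stable base locus therefore
does not contain~$V$, and~\eqref{e:mono} gives
\[
  \vol_{X|V}(\xi') \leq (1+t)^d\vol_{X|V}(\xi).
\]
Hence the limit exists.  It is positive by the preceding proof.
\end{proof}

For the last application, let $X$ be normal and let $x \in X$ be a
closed point.  Recall the \emph{moving Seshadri constant}
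\cite{Nak2,ELMNP,Mur1}.  If $x \in \BB_+(D)$, then
$\eps(\|D\|;x) = 0$.  Otherwise $\eps(\|D\|;x)$ is the supremum of the
ordinary Seshadri constants $\eps(A';x)$ over all decompositions
\[
  \pi^*D \equiv A' + E.
\]
Here $\pi\colon X' \to X$ is a birational morphism from a normal
projective variety that is an isomorphism near~$x$, the $\QQ$-divisor
$A'$ is ample, and $E$ is a nonnegative real combination of effective
Cartier divisors that miss~$x$.

\begin{lemma}\label{l:sesh}
If $V$ is a subvariety of dimension $d > 0$ through~$x$, then
$\eps(\|D\|;x)^d \leq \vol^+_{X|V}(D)$ for every $D \in N^1(X)_\RR$.
\end{lemma}
\begin{proof}
Take a decomposition as above, and let $V'$ be the strict transform
of~$V$.  Let $\xi$ be a $\QQ$-divisor with $\xi - D$ ample.  The class
$\pi^*\xi - E$ is the sum of $A'$ and a nef class.  Hence
$\pi^*\xi - E'$ is ample whenever $E'$ is obtained from $E$ by a small
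change of its coefficients to nonnegative rational numbers.  Sections
of multiples of $\pi^*\xi$ descend to the normal variety~$X$, and $E'$
does not contain~$V'$, so
\[
  \vol_{X|V}(\xi) \geq (\pi^*\xi - E')^d\cdot V'.
\]
Letting $E' \to E$ gives $\vol_{X|V}(\xi) \geq (A')^d\cdot V'$.  The
last number is at least $\eps(A';x)^d$, by
\cite[Proposition~5.1.9]{Laz}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sesh}]
Fix divisors whose classes form a basis of $N^1(X)_\RR$.  Every
augmented base locus is the stable base locus of a rational
combination of them, so there are only countably many such loci.  The
subvarieties in the statement are those components of augmented base
loci that are properly contained in components of $\Sing X$.  They
have positive dimension by Corollary~\ref{c:points}.

Let $x$ lie on none of them.  On the open cone of classes $D$ with
$x \notin \BB_+(D)$, the function $\eps(\|D\|;x)$ is concave and hence
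continuous \cite[Proposition~7.1.2]{Mur1}.  If $x \in \BB_+(D)$, then
Theorem~\ref{t:main} applies to any component $V$ of $\BB_+(D)$
through~$x$, so $\vol^+_{X|V}(D) = 0$.  Lemma~\ref{l:sesh} and the
upper semicontinuity of $\vol^+_{X|V}$ now show that
$\eps(\|D'\|;x) \to 0$ as $D' \to D$.
\end{proof}

\end{document}
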